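\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmm}{Theorem}
\renewcommand\thethmm{\Alph{thmm}}
\newtheorem{corr}[thmm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\g{\mathfrak{g}} \def\uu{\mathfrak{u}} \def\pp{\mathfrak{p}}
\def\F{\mathsf{F}} \def\PP{\mathsf{P}} \def\HH{\mathcal{H}} \def\EE{\mathcal{E}}
\def\ZZ{\mathcal{Z}} \def\Zf{\mathfrak{Z}} \def\BB{\mathcal{B}} \def\MM{\mathcal{M}}
\def\Sm{\mathfrak{S}_m} \def\e{\mathbf{e}} \def\x{\mathsf{x}} \def\y{\mathsf{y}}
\def\U{\mathbb{U}} \def\N{\mathbb{N}} \def\W{\mathbb{W}} \def\dd{\mathsf{d}}
\def\Vm{(\mathbf{V}^*)^{\otimes m}}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ext}{Ext}
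\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cdet}{cdet} \DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\CM}{CM} \DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res} \DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The critical-level Suzuki functor and opers with apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Suzuki functor from smooth critical-level $\widehat{\mathfrak{gl}}_n$-modules to modules over the rational Cherednik algebra of $\Sm$ at $t=0$. For all $n$ and $m$, we show that every central element of the Cherednik algebra acts on the whole functor as an explicit central element of the completed enveloping algebra. Our main result identifies the endomorphism ring of the functor with the algebra of functions on opers on the affine line with $m$ apparent singularities. These results strengthen a surjectivity theorem of Przezdziecki, which concerns $n=m$ and a subcategory of modules. We also find the exact image of his embedding of the Calogero--Moser space into opers, determine which simple modules the functor produces, and prove his conjecture on extension algebras.
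\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suzuki \cite{Suz} used spaces of coinvariants to pass from $\widehat{\mathfrak{gl}}_n$-modules of non-critical level to modules over rational Cherednik algebras. His construction was developed by Varagnolo and Vasserot \cite{VV}, and extended to the critical level by Przezdziecki \cite{Prz}. The result is a functor
\[ \F\colon \mathscr{C}\to\HH\text{-}\mathsf{mod} \]
from smooth critical-level modules to modules over the rational Cherednik algebra $\HH$ of $\Sm$ at $t=0$.

Both categories have large centres. The centre $\Zf$ of the completed enveloping algebra is the algebra of functions on opers on the punctured disc \cite{FF}. The centre $\ZZ$ of $\HH$ is the algebra of functions on the Calogero--Moser space $\CM$ \cite{EG}. They are compared by means of the canonical maps
\begin{equation}\label{ab}
\Zf\xrightarrow{\ \alpha\ }\End(\F)\xleftarrow{\ \beta\ }\ZZ .
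\end{equation}
The subalgebra $Z_\F=\alpha^{-1}(\beta(\ZZ))$ is called the $\F$-centre in \cite{Prz}. When $\beta$ is injective, we have a homomorphism $Z(\F)=\beta^{-1}\alpha\colon Z_\F\to\ZZ$.

For $n=m$, it is shown in \cite{Prz} that $Z_\F$ is a proper subalgebra containing certain Segal--Sugawara operators of orders one and two. The functor is then restricted to quotients of direct sums of one module $\mathbb H$. On this subcategory all of $\Zf$ acts through a homomorphism $\Theta\colon\Zf\to\ZZ$ extending $Z(\F)$. The main theorem \cite[Theorem E]{Prz} is that $\Theta$ is surjective.

In this paper we remove both the hypothesis $n=m$ and the restriction to a subcategory, and we compute the whole diagram \eqref{ab}.

\subsection{Suzuki functor and the centres}
We realize $\Zf$ by means of the coefficients of a universal differential operator $\mathbf D=\partial^n+\dots$ over $\C((z^{-1}))$. It has a unique factorization
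\[ \mathbf D=\mathbf L\mathbf K,\qquad \mathbf K=1+\sum_{a,b\ge0}\partial^{-a-1}K_{a,b}\,z^{-b-1},\qquad K_{a,b}\in\Zf, \]
where $\mathbf L$ is a pseudo-differential operator whose coefficients involve only non-negative powers of $z$. A point $P$ of $\CM$ is given by $m\times m$ matrices $X,Y$, a column $v$ and a row $w$ with $1+[Y,X]=vw$. The functions $c_{a,b}=wY^aX^bv$ generate $\ZZ$. They are the coefficients of
\begin{equation}\label{KP}
K_P=1+w(\partial-Y)^{-1}(z-X)^{-1}v .
\end{equation}

\begin{thmm}[Theorem \ref{thm:centres}]\label{A}
For all $n,m\ge1$, the map $\beta$ is injective and $\alpha(K_{a,b})=\beta(c_{a,b})$ for all $a,b\ge 0$. In particular, $Z(\F)\colon Z_\F\to\ZZ$ is surjective.
\end{thmm}

Since $\Theta$ extends $Z(\F)$, this implies \cite[Theorem E]{Prz}. Let $\Op_{n,m}$ be the ind-scheme of opers whose second factor has the form $K_P$, and let $K\colon\Op_{n,m}\to\CM$ send such an oper to $P$. This space has an intrinsic description.

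\begin{thmm}[Corollary \ref{cor:bundle}, Proposition \ref{pro:apparent}]\label{B}
A complex point $D$ lies in $\Op_{n,m}$ if and only if its coefficients are rational functions, all solutions of the adjoint equation $D^*f=0$ are entire, and their Wronskian has exactly $m$ zeros, counted with multiplicity. The map $K$ is a bundle of affine spaces over an explicit dense open subset $\CM^{(n)}\subseteq\CM$. We have $\CM^{(n)}=\CM$ if and only if $n\ge m$.
\end{thmm}

The following theorem is our main result.

\begin{thmm}[Theorem \ref{thm:main}]\label{C}
For all $n,m\ge1$, the map $\alpha$ is surjective and induces an isomorphism
\[ \C[\Op_{n,m}]\cong\End(\F), \]
under which $\beta$ is pull-back along $K$. Hence $Z_\F=\C[K_{a,b}]+\ker\alpha$. The endomorphism ring of $\F$, regarded as a functor to vector spaces, is $\HH\otimes_\ZZ\C[\Op_{n,m}]$.
\end{thmm}

\subsection{Applications}
Our first application completes the partial description of $\Theta$ in \cite[\S11.4]{Prz}.

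\begin{corr}[Corollary \ref{cor:theta}]\label{D}
Let $n=m$. The embedding $\Theta^*$ sends $P$ to $\det(\partial-Y)K_P$. Its image is the subscheme of $\Op_{n,n}$ of operators of the form $p(\partial)+p'(\partial)z^{-1}+O(z^{-2})$, where $p$ has constant coefficients.
\end{corr}

For $n=m$, every simple $\HH$-module is in the image of $\F$ by \cite[\S11.1]{Prz}. We obtain the exact statement for all ranks.

\begin{corr}[Corollary \ref{cor:image}]
The simple $\HH$-module attached to $P\in\CM$ is in the essential image of $\F$ if and only if $P\in\CM^{(n)}$. The functor $\F$ is essentially surjective if and only if $n\ge m$.
\end{corr}

The map $\Theta$ is Poisson on the subalgebra generated by the operators of orders one and two mentioned above, and \cite[\S11.3]{Prz} asks whether there is a larger such subalgebra.

\begin{corr}[Corollary \ref{cor:poisson}]
The $\F$-centre is a Poisson subalgebra of $\Zf$, and $Z(\F)$ is a surjective Poisson homomorphism.
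\end{corr}

Finally, we prove the conjecture in \cite[\S11.5]{Prz}, with differential forms on opers mapped to extension classes by deforming the level, as in \cite{FT}.

\begin{corr}[Corollary \ref{cor:ext}]
Let $\lambda$ be a partition of $m$ with at most $n$ parts. Then $\F$ induces a surjection from the algebra of $G[[t]]$-equivariant self-extensions of the Weyl module $\W(\lambda)$ onto $\Ext^\bullet_\HH(\Delta(\lambda),\Delta(\lambda))$, compatible with restriction of differential forms.
\end{corr}

\subsection{Related work}
Apart from \cite{Prz}, the closest results are due to Mukhin, Tarasov and Varchenko. In \cite{MTV2} they express the Bethe algebra of a tensor product of vector representations, with a constant diagonal twist, through Wilson's function \cite{Wil}, which is the symbol of \eqref{KP} up to conventions. In \cite{MTV1} they identify a Bethe algebra with $\ZZ$ when $n=m$. Theorem \ref{A} extends their formula from a constant twist to an arbitrary smooth module at infinity. The formula in Corollary \ref{D} is theirs up to signs; its identification with $\Theta$ supplies the link anticipated in \cite{Prz}.

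Section \ref{sec:opers} is a variant of the correspondence between $\CM$ and ideals of the Weyl algebra \cite{BW}. We use Talalaev's determinant \cite{Tal} and the calculus of Manin matrices \cite{CF,ChM}. Lemma \ref{lem:beauville} concerns Beauville's integrable system \cite{Bea}. Theorem \ref{C} is a global counterpart of the description of endomorphisms of Weyl modules by Frenkel and Gaitsgory \cite{FG}, which we do not use.

\subsection{Structure of the paper}
Section 2 fixes notation and recalls the results we need. Sections 3, 4 and 5 prove Theorems \ref{B}, \ref{A} and \ref{C}, respectively. Section 6 contains the applications.

\section{Preliminaries}

\subsection{The affine Lie algebra}
We work over $\C$ and fix $n,m\ge1$. Let $G=GL_n$ and $\g=\mathfrak{gl}_n$, with matrix units $e_{ab}$. Write $g[r]=g\otimes t^r$. At level $-n+\hbar$ the bracket is
\[ [g[r],g'[s]]=[g,g'][r+s]+r\delta_{r,-s}\big((\hbar-n)\Tr(gg')+\Tr g\Tr g'\big). \]
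Until \S\ref{sec:poisson} we take $\hbar=0$. Let $\mathbf U$ be the corresponding enveloping algebra. For $d\ge0$, put
\[ \pp=\g[t^{-1}],\quad \uu=t\g[[t]],\quad \uu_d=\uu/t^{d+2}\g[[t]],\quad \U_d=\mathbf U/\mathbf U\,t^{d+2}\g[[t]]. \]
Then $\Zf$ is the centre of $\widehat{\mathbf U}=\varprojlim\U_d$. The category $\mathscr C$ of smooth modules consists of the quotients of direct sums of modules $\U_d$.

\subsection{The rational Cherednik algebra}\label{sec:rca}
The algebra $\HH$ is generated by $\Sm$ and two commuting families $x_i$ and $y_i$, permuted by $\Sm$, with relations
\[ [x_i,y_j]=-s_{ij}\quad(i\neq j),\qquad [x_i,y_i]=\textstyle\sum_{j\ne i}s_{ij}. \]
These signs are the ones satisfied by the operators \eqref{y} below. Replacing $y_i$ by $-y_i$ gives the presentation displayed in \cite{Prz}. Let $\e\in\C\Sm$ be the symmetrizer, and put
\[ \delta=\prod_{i\ne j}(x_i-x_j),\qquad q_i=y_i-\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij}. \]
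Let $\CM$ be the quotient of the variety of quadruples with $1+[Y,X]=vw$ by the free action of $GL_m$. It is a smooth irreducible affine variety of dimension $2m$ \cite{Wil}. We use the following results of \cite{EG}.
\begin{itemize}
\item The $x_i,q_j$ commute, and $\HH[\delta^{-1}]=\C[x,q][\delta^{-1}]\rtimes\Sm$.
\item There is an isomorphism $\C[\CM]\cong\ZZ\subset\HH[\delta^{-1}]$, given by evaluation at
\begin{equation}\label{chart}
X=\operatorname{diag}(x_i),\quad Y_{ii}=q_i,\quad Y_{ij}=(x_j-x_i)^{-1},\quad w=v^T=(1,\dots,1).
\end{equation}
\item The algebra $\HH$ is Azumaya over $\ZZ\cong\e\HH\e$, and $N\mapsto\e N$ is a Morita equivalence. We write $S_P$ for the simple module attached to $P\in\CM$.
\end{itemize}
By \eqref{chart}, the leading term of $c_{a,b}=wY^aX^bv$ in $q$ is $\sum_ix_i^bq_i^a$. The leading term of any element of $\ZZ$ lies in $\C[x,q]^{\Sm}$, and by Weyl's theorem the power sums generate this ring. Hence the $c_{a,b}$ generate $\ZZ$, and every element of $\C[x,q]^{\Sm}$ that is homogeneous in $q$ is the leading term of an element of $\ZZ$.

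For a quadruple, let $N_k$ be the span of the rows $wX^bY^j$ with $b\ge0$ and $j<k$. Define $\CM^{(n)}$ by the open condition $\dim N_n=m$.

\begin{lem}\label{lem:span}
The columns $Y^aX^bv$ span $\C^m$. If $wY^n\in N_n$, then $\dim N_n=m$. The set $\CM^{(n)}$ is non-empty, and equals $\CM$ if and only if $n\ge m$.
\end{lem}

\begin{proof}
A subspace containing $v$ and stable under $X,Y$ is all of $\C^m$, since $[Y,X]=-1$ on the quotient. The same holds for rows and $w$. Moving $X$ past $Y$ with the relation $[Y,X]=vw-1$ shows that the span of the $Y^aX^bv$ is stable, that $N_kX\subseteq N_k$, and that $wX^bY^k\equiv wY^kX^b$ modulo $N_k$. So if $wY^k\in N_k$, then $N_k=N_{k+1}$ is stable and is the whole space. This proves the first two claims, and shows that $\dim N_m=m$.

The points \eqref{chart} have $\dim N_1=m$. Finally, take a basis of rows $f_0=w,f_1,\dots,f_{m-1}$, and set
\begin{equation}\label{example}
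f_jY=f_{j+1},\qquad f_jX=(m-j)f_{j-1},\qquad f_jv=m\delta_{j,0},
\end{equation}
where $f_{-1}=f_m=0$. This is a point of $\CM$ with $\dim N_n=\min(n,m)$.
\end{proof}

\subsection{The Suzuki functor}
Let $\mathbf V^*$ be the dual of the standard representation, with basis $e_a^*$ and matrix units $E_{ab}$. Thus $e_{ab}$ acts as $-E_{ba}$. For $M\in\mathscr C$, set
\[ \mathsf T(M)=\C[x]\otimes\Vm\otimes M,\qquad \F(M)=H_0(\pp,\mathsf T(M)), \]
where $g[-k]$ acts as $\sum_ix_i^kg^{(i)}+g[-k]$. The group $\Sm$ permutes both the $x_i$ and the tensor factors. Let $P_{ij}$ be the flip of two tensor factors, and put
\[ A_{ab}(z)=-\sum_{p\ge0}e_{ab}[p+1]z^p,\qquad A^{(i)}(z)=\sum_{a,b}E^{(i)}_{ab}A_{ab}(z). \]
By \cite[\S\S5.4--5.5]{Prz}, the operators
\begin{equation}\label{y}
y_i=A^{(i)}(x_i)+\sum_{j\ne i}\frac{s_{ij}-P_{ij}}{x_i-x_j},\qquad\text{so that}\qquad q_i=A^{(i)}(x_i)-\sum_{j\ne i}\frac{P_{ij}}{x_i-x_j},
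\end{equation}
define an action of $\HH$ on $\mathsf T(M)$ which descends to $\F(M)$. The functor $\F$ is right exact and preserves direct sums.

If $M$ is induced from a smooth $\uu$-module $N$, then $M=U(\pp)\otimes N$. Hence $\F(M)=\C[x]\otimes\Vm\otimes N$, with $y_i$ still given by \eqref{y}. In particular,
\[ \PP_d:=\F(\U_d)=\C[x]\otimes\Vm\otimes U(\uu_d). \]
The algebra $\EE_d=\C[x]\otimes\End(\Vm)\otimes U(\uu_d)$ acts faithfully on $\PP_d$ by left multiplication. By \eqref{y}, the centre $\ZZ$ acts through $\EE_d[\delta^{-1}]$. It preserves $\PP_d$, so it acts through $\EE_d$. An endomorphism of $\F$ is determined by its components on the $\PP_d$, for any unbounded set of $d$.

\subsection{The universal oper}
Write $\partial=\partial_z$. We always place coefficients to the right of powers of $\partial$. By an \emph{oper} we mean an operator
\[ D=\sum_{k=0}^n\partial^{n-k}b_k(z),\qquad b_0=1,\quad b_k\in\C((z^{-1})). \]
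Let $\Op^d$ be the scheme of opers with $\deg b_k\le kd$, and put $\C[\Op]=\varprojlim\C[\Op^d]$.

The column determinant is $\cdet Q=\sum_\sigma\operatorname{sgn}(\sigma)Q_{\sigma(1)1}\cdots Q_{\sigma(n)n}$. Suppose that $Q=\partial+J(z)$, where
\begin{equation}\label{manin}
[J_{ab},J_{cd}]=\delta_{bc}J'_{ad}-\delta_{ad}J'_{cb}.
\end{equation}
Then $[Q_{ab},Q_{cd}]$ is symmetric in $a$ and $c$. So, for Grassmann variables $\psi_a$, the elements $\eta_b=\sum_a\psi_aQ_{ab}$ anticommute and square to zero. Moreover, $\eta_1\cdots\eta_n=\psi_1\cdots\psi_n\cdet Q$.

The series $J_{ab}(z)=\sum_{r\in\mathbb Z}e_{ab}[r]z^{r-1}$ satisfy \eqref{manin} in $U(\pp)^{op}\otimes U(\uu_d)$. We compute $\cdet(\partial+J)$ in this algebra, apply $a\otimes b\mapsto ab$, and pass to the limit over $d$. This gives an operator $\mathbf D$ with coefficients in $\widehat{\mathbf U}$. The following is the Feigin--Frenkel theorem in the coordinate $z=t^{-1}$.

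\begin{pro}
The coefficients of $\mathbf D$ are central and define an isomorphism $\C[\Op]\cong\Zf$. The image of $\Zf$ in $\End\U_d$ is $\C[\Op^d]$.
\end{pro}

\begin{proof}
Put $e_{ab}(z)=\sum_re_{ab}[r]z^{-r-1}$. By \cite[Theorem 3.1 and \S5]{ChM}, the normally ordered determinant $:\!\cdet(\delta_{ab}\partial+e_{ab}(z))\!:$ has central coefficients. It is computed in $U(t^{-1}\g[t^{-1}])\otimes U(\g[t])^{op}$.

The anti-automorphism $g[r]\mapsto-g[-r]$ extends to homogeneous elements of $\widehat{\mathbf U}$ of bounded PBW degree, because a large positive mode in such a monomial forces a large negative mode. It preserves centrality. Combined with the formal adjoint, it sends $\delta_{ab}\partial+e_{ab}(z)$ to $-\delta_{ab}\partial-J_{ab}(z)$ and reverses the order of the factors. Since the $\eta_b$ anticommute, it sends the determinant above to $(-1)^n\mathbf D$. This proves centrality.

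On $\U_d$ we have $\deg b_k\le kd$. The symbols of the remaining coefficients are the coefficients of the characteristic polynomial of $J(z)$. These freely generate the $\g[[t]]$-invariants of $\gr\U_d$ \cite[\S4.3.2]{Fre}. The image of a central element in $\U_d$ is $\g[[t]]$-invariant, so induction on the PBW degree gives the second claim. The first follows by passing to the limit.
\end{proof}

In coinvariants, an element of $U(\pp)$ can be moved from $M$ to the other factors by the antipode. Therefore $\alpha(\mathbf D)$ acts on $\PP_d$ as $\cdet Q$, expanded at $z=\infty$, where
\begin{equation}\label{Q}
Q_{ab}=\delta_{ab}\partial-A_{ab}(z)+\sum_{j=1}^m\frac{E^{(j)}_{ba}}{z-x_j}.
\end{equation}
The matrix $Q-\partial$ satisfies \eqref{manin}, and still does so if some terms of the last sum are omitted.

\section{Opers and the Calogero--Moser space}\label{sec:opers}

\subsection{Factorization}
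Let $R$ be a $\C$-algebra. Call an element of $R((z^{-1}))((\partial^{-1}))$ \emph{polynomial} if its coefficients lie in $R[z]$. Let $D_+$ be the operator obtained from $D$ by taking the polynomial part of each coefficient.

\begin{lem}\label{lem:factor}
Every monic $D$ of order $n$ is uniquely a product $LK$, where $L$ is monic and polynomial and $K\in1+\partial^{-1}z^{-1}R[[z^{-1}]][[\partial^{-1}]]$.
\end{lem}

\begin{proof}
Write $L=\sum\partial^{n-j}l_j$ and $K=\sum\partial^{-j}k_j$. The coefficient of $\partial^{n-j}$ in $LK$ is $l_j+k_j$ plus a differential polynomial in the $l_i,k_i$ with $i<j$. This determines $l_j$ and $k_j$ recursively.
\end{proof}

Applied over each $\C[\Op^d]$, the lemma defines the elements $K_{a,b}\in\Zf$. Since the $c_{a,b}$ generate $\ZZ$, the map $P\mapsto K_P$ is a closed embedding of $\CM$ into the affine space of all $K$.

\begin{defi}
Let $\Op^d_{n,m}\subseteq\Op^d$ be the scheme-theoretic preimage of $\CM$ under $D\mapsto K$. Put $\Op_{n,m}=\bigcup_d\Op^d_{n,m}$ and $\C[\Op_{n,m}]=\varprojlim\C[\Op^d_{n,m}]$.
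\end{defi}

The ideal of $\Op^d_{n,m}$ is generated by the relations among the $c_{a,b}$, evaluated at the $K_{a,b}$. These generators do not depend on $d$, so the ideals surject onto one another. It follows that
\begin{equation}\label{onto}
\Zf\to\C[\Op_{n,m}]\quad\text{is surjective.}
\end{equation}

\subsection{Equations}
For square matrices $X,Y$, put $\x=(z-X)^{-1}$ and $\y=(\partial-Y)^{-1}$. Then
\begin{equation}\label{comm}
\x(\partial-Y)-(\partial-Y)\x=\x(1+[Y,X])\x .
\end{equation}
Suppose that $D=D_++u\x v$, where $u$ is a row of operators with constant coefficients. For any row $w$, \eqref{comm} gives
\begin{equation}\label{key}
u\x(\partial-Y)-Dw\x=\big(u(\partial-Y)-D_+w\big)\x+u\x\big(1+[Y,X]-vw\big)\x .
\end{equation}
Write $D_+=\sum_k\partial^{n-k}p_k(z)$ and $\nu=\sum_k\partial^{n-k}w\,p_k(X)$. Note that $(\nu-D_+w)\x$ is polynomial of order less than $n$. Let $\BB_d$ be the affine space of tuples $(p_1,\dots,p_n)$ of polynomials with $\deg p_k\le kd$.

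\begin{pro}\label{pro:eq}
The map $D\mapsto(K,D_+)$ identifies $\Op^d_{n,m}$ with the closed subscheme of $\CM\times\BB_d$ defined by
\begin{equation}\label{eq}
\sum_{k=0}^n w\,p_k(X)\,Y^{n-k}=0 .
\end{equation}
The inverse is given by $D=D_++\nu\y\x v$.
\end{pro}

\begin{proof}
We work with points over a commutative algebra $R$. Locally on its spectrum, a point $P$ of $\CM$ lifts to a quadruple. By \eqref{comm}, we have $\y\x vw\x\y=\y\x-\x\y$, and so $K_P^{-1}=1-w\x\y v$.

Given $D_+$, set $u=\nu\y$ and $D=D_++u\x v$. By \eqref{key},
\[ DK_P^{-1}=D_++\big(u\x(\partial-Y)-Dw\x\big)\y v=D_++(\nu-D_+w)\x\y v, \]
which is polynomial. An operator $LK_P$ with $L$ polynomial has the same leading coefficient as $L$. By linearity, it is therefore determined by its polynomial part. So $D$ is the unique operator of this form with polynomial part $D_+$.

The part of $D$ of negative order is $r\y\x v$, where $r$ is the left side of \eqref{eq}. By Lemma \ref{lem:span}, the $Y^aX^bv$ generate $R^m$. Hence $D$ is a differential operator exactly when $r=0$.
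\end{proof}

Let $\Op^{[d]}_{n,m}\subseteq\Op^d_{n,m}$ be the subscheme on which $\deg p_k\le d$ for all $k$.

\begin{cor}\label{cor:bundle}
Let $d\ge m-1$. Both $\Op^d_{n,m}$ and $\Op^{[d]}_{n,m}$ are bundles of affine spaces over $\CM^{(n)}$. They are smooth irreducible affine varieties, of dimensions $m+\dim\BB_d$ and $m+n(d+1)$, respectively.
\end{cor}

\begin{proof}
Equation \eqref{eq} says that a linear function of $(p_1,\dots,p_n)$ takes the value $-wY^n$. In both cases, the image of this linear function is $N_n$, by the Cayley--Hamilton theorem. By Lemma \ref{lem:span}, there are no solutions outside $\CM^{(n)}$. Over $\CM^{(n)}$, the function is a surjection of vector bundles onto a bundle of rank $m$.
\end{proof}

\subsection{Apparent singularities}

\begin{pro}\label{pro:apparent}
An oper $D$ lies in $\Op_{n,m}(\C)$ if and only if its coefficients are rational, all solutions of $D^*f=0$ are entire, and their Wronskian has exactly $m$ zeros, counted with multiplicity.
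\end{pro}

\begin{proof}
By Proposition \ref{pro:eq}, we may assume that the coefficients are rational. Identify $\C(z)[\partial]/D\,\C(z)[\partial]$ with the space of operators of order less than $n$. Let $\Lambda$ be the subspace of polynomial operators, and let $E\supseteq\Lambda$ be the right $\C[z][\partial]$-submodule generated by $1$.

Let $f$ be the vector formed by a basis of local solutions of $D^*f=0$. The map $B\mapsto B^*f$ identifies $\Lambda$ with the $\C[z]$-span of $f,\dots,f^{(n-1)}$, and $E$ with the span of all the derivatives. If $\dim E/\Lambda$ is finite, then $E$ is free of rank $n$ over $\C[z]$. A basis of $E$ is then a fundamental solution of a linear system with polynomial coefficients. Hence $f$ is entire, and its Wronskian has $\dim E/\Lambda$ zeros. Conversely, suppose that $f$ is entire. The zeros of its Wronskian are poles of $b_1$, so they are the zeros of a polynomial $W$. Cramer's rule gives $E\subseteq W^{-1}\Lambda$. Thus the condition in the proposition says that $\dim E/\Lambda=m$.

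Suppose that $\dim E/\Lambda=m$. Let $U$ be a row formed by a basis of $\{B\in E: B_+=0\}$, which is a complement to $\Lambda$. Then $Uz=UX+u$ for a matrix $X$ and a row $u$ with constant coefficients, so $U=u\x$. Let $w$ be the coefficient of $\partial^{n-1}$ in $u$. The operator $D-D_+$ represents $-D_+\in E$, so it equals $Uv$ for some column $v$. The row $U\partial-Dw\x$ has order less than $n$ and has entries in $E$. Hence the left side of \eqref{key} is polynomial for some matrix $Y$.

Multiplying \eqref{key} on the right by $z-X$ shows that $U(1+[Y,X]-vw)$ is polynomial. Therefore $1+[Y,X]=vw$. Now \eqref{key} shows that $(u(\partial-Y)-\nu)\x$ is polynomial, hence zero. So $u=\nu\y$, and $D\in\Op_{n,m}$ by the proof of Proposition \ref{pro:eq}.

Conversely, let $D\in\Op_{n,m}$, and put $u=\nu\y$ and $U=u\x$. Then $u$ is a differential operator, by \eqref{eq}. The identities $Uz=UX+u$, $D=D_++Uv$ and \eqref{key} show that $\Lambda$ and the entries of $U$ span a submodule. So $m'=\dim E/\Lambda$ is finite, and the previous argument applies with $m'$ in place of $m$. Taking the trace of $1+[Y,X]=vw$ gives $m'=K_{0,0}(D)=m$.
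\end{proof}

\section{Relationship between the centres}

Fix $d$ and put $\EE=\EE_d[\delta^{-1}]$ and $z_j=z-x_j$. We work with pseudo-differential operators over $\EE[z][z_1^{-1},\dots,z_m^{-1}]$. Call such an operator \emph{regular at $x_i$} if its coefficients lie in $\EE[z][z_j^{-1}:j\ne i]$. These operators form a subring, in which monic elements are invertible. By partial fractions, an operator that is regular at every $x_i$ is polynomial.

\subsection{Local factorization}
Fix $i$. Let $\bar Q$ be the matrix \eqref{Q} with the term $j=i$ omitted. Its entries are regular at $x_i$ and commute with the $E^{(i)}_{ab}$. Put
\[ Q_i=\sum_{a,b}E^{(i)}_{ab}\bar Q_{ab}=\partial-A^{(i)}(z)+\sum_{j\ne i}P_{ij}z_j^{-1}. \]

\begin{lem}\label{lem:det}
We have $\cdet Q=\cdet\bar Q\cdot(1+Q_i^{-1}z_i^{-1})$.
\end{lem}

\begin{proof}
Put $\eta_b=\sum_a\psi_a\bar Q_{ab}$ and $\theta_b=\sum_a\psi_aE^{(i)}_{ba}$. The columns of $Q$ correspond to $\eta_b+\theta_bz_i^{-1}$. We have
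\[ \theta_b\theta_c=\psi_c\theta_b,\qquad\theta_b\eta_c=-\eta_c\theta_b,\qquad z_i^{-1}\eta_c=\eta_cz_i^{-1}+\psi_cz_i^{-2}. \]
The double poles cancel to give $\theta_bz_i^{-1}(\eta_c+\theta_cz_i^{-1})=-\eta_c\theta_bz_i^{-1}$. Expanding according to the first factor $\theta_b$, we get
\[ \prod_{b=1}^n(\eta_b+\theta_bz_i^{-1})=\eta_1\cdots\eta_n+\sum_b(-1)^{n-b}\eta_1\cdots\widehat{\eta_b}\cdots\eta_n\,\theta_bz_i^{-1}. \]
Substitute $\psi_a=\sum_c\eta_c(\bar Q^{-1})_{ca}$ into $\theta_b$. Only $c=b$ contributes, so the right side equals
\[ \eta_1\cdots\eta_n\Big(1+\sum_{a,b}(\bar Q^{-1})_{ba}E^{(i)}_{ba}z_i^{-1}\Big). \]
The sum over $a,b$ is $Q_i^{-1}z_i^{-1}$.
\end{proof}

Let $K$ denote the operator \eqref{KP} evaluated at \eqref{chart}, with the $q_j\in\EE$ given by \eqref{y}. Put $T=\partial-q_i$ and $K_i=1+T^{-1}z_i^{-1}$.

\begin{lem}\label{lem:local}
Both $(\cdet Q)K_i^{-1}$ and $KK_i^{-1}$ are regular at $x_i$.
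\end{lem}

\begin{proof}
If $B-\partial$ is a function of $z$, then $[B,z_i]=1$, and so $1+B^{-1}z_i^{-1}=B^{-1}z_i^{-1}Bz_i$. This applies to $B=T$ and to $B=Q_i$. By \eqref{y}, we have $Q_i=T+z_ic$ with $c$ regular at $x_i$. Hence
\[ (1+Q_i^{-1}z_i^{-1})K_i^{-1}=Q_i^{-1}z_i^{-1}Q_iT^{-1}z_iT=Q_i^{-1}(1+cT^{-1}z_i)T . \]
Together with Lemma \ref{lem:det}, this proves the first claim.

Let $\rho=w(\partial-Y)^{-1}$, so that $K=1+\sum_j\rho_jz_j^{-1}$. The $i$-th component of $\rho(\partial-Y)=w$ reads $1=\rho_iT-\sum_{j\ne i}\rho_j(x_i-x_j)^{-1}$. Therefore
\[ K=\rho_iTK_i-\sum_{j\ne i}\rho_j(x_i-x_j)^{-1}z_j^{-1}z_i . \]
Since $z_iK_i^{-1}=T^{-1}z_iT$ is regular at $x_i$, the second claim follows.
\end{proof}

\subsection{Surjectivity}

\begin{thm}\label{thm:centres}
We have $\alpha(K_{a,b})=\beta(c_{a,b})$, and $\beta$ is injective. Hence $Z(\F)$ is surjective, and $\Zf$ acts on $\PP_d$ through $\C[\Op^d_{n,m}]$.
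\end{thm}

\begin{proof}
The operator $KK_i^{-1}$ is monic, so its inverse is also regular at $x_i$. By Lemma \ref{lem:local}, $L=(\cdet Q)K^{-1}$ is regular at every $x_i$, and hence polynomial. After expansion at infinity, $\cdet Q=LK$ is the factorization of Lemma \ref{lem:factor} over $\EE$. The image of $\mathbf D=\mathbf L\mathbf K$ is another such factorization. By uniqueness, $K_{a,b}$ and $c_{a,b}$ act in the same way on $\PP_d$. As $d$ is arbitrary, they define the same endomorphism of $\F$.

Now take $d\ge m-1$. Consider a non-zero element of $\ZZ$ with leading term $f(x,q)$. Its symbol in $\EE_d$, for the PBW filtration of $U(\uu_d)$, is $f(x,A^{(1)}(x_1),\dots,A^{(m)}(x_m))$. Here $A$ is regarded as a variable matrix polynomial of degree at most $d$. At distinct points $x_i$, the values $A(x_i)$ can be arbitrary scalars. So the symbol is non-zero, and $\beta$ is injective.
\end{proof}

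\begin{rem}
In \cite[\S6]{Prz}, the functor is extended to all $\widehat{\mathbf U}$-modules by tensoring with $\varprojlim\PP_d$. The identity in Theorem \ref{thm:centres} passes to this limit, so it also holds for the extended functor.
\end{rem}

\section{Endomorphisms of the Suzuki functor}

\subsection{A classical centralizer}
Let $\MM_d=\uu_d^*$, with its Lie--Poisson bracket. Using $A_{ab}(z)$ as coordinates, we identify it with the space of matrix polynomials $A(z)$ of degree at most $d$. Let $h\colon\MM_d\to\BB_d$ send $A$ to the coefficients of $\det(\xi-A(z))$. For the residue pairing, the Hamiltonian vector field of $\Res z^j\Tr A^{k+1}$ is a non-zero multiple of
\begin{equation}\label{lax}
[(z^jA^k)_-,A]_+=-[(z^jA^k)_+,A].
\end{equation}

\begin{lem}\label{lem:beauville}
Let $d$ be even. Then $h$ is dominant. Every $G$-invariant polynomial on $\MM_d$ which Poisson commutes with $h^*\C[\BB_d]$ belongs to $h^*\C[\BB_d]$.
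\end{lem}

\begin{proof}
Regard $A$ as a section of $\g\otimes\mathcal O(d)$ on $\mathbb P^1$. Let $\MM^\circ$ be the open set of those $A$ which are regular matrices at every point. For $A\in\MM^\circ$ there is an exact sequence of vector bundles
\[ 0\to\bigoplus_{k=0}^{n-1}\mathcal O(-kd)\to\g\otimes\mathcal O\xrightarrow{\ad A}\g\otimes\mathcal O(d)\to\bigoplus_{k=1}^n\mathcal O(kd)\to0 . \]
The first map is given by the powers of $A$, and the last by the differential of the characteristic polynomial. The image of $\ad A$ is globally generated, so it has no $H^1$. Hence $h$ is a submersion at $A$.

A vector $C$ tangent to the fibre of $h$ at $A$ is a section of the image of $\ad A$. On the two affine charts, $C=[B_0,A]=[B_\infty,A]$ with $B_0\in\g[z]$ and $B_\infty\in\g[z^{-1}]$. The difference $B_0-B_\infty$ is a linear combination of the $z^jA^k$ with $j\in\mathbb Z$. Up to a constant matrix, $B_0$ is therefore a combination of the $(z^jA^k)_+$. By \eqref{lax}, any polynomial $f$ as in the lemma is locally constant on the fibres of $h|_{\MM^\circ}$.

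Write $d=2l$. Let $A_0$ be the image of
\[ \begin{pmatrix}z^l&-z^{2l}\\1&-z^l\end{pmatrix} \]
under the $n$-dimensional irreducible representation of $\mathfrak{sl}_2$. It is regular nilpotent at every point of $\mathbb P^1$. So $A_0\in\MM^\circ$ and $h(A_0)=0$. In particular, $h$ is dominant.

We may assume that $f$ is homogeneous. Near $A_0$ we have $f=\varphi\circ h$, with $\varphi$ holomorphic near $0\in\BB_d$. By Euler's identity, $\varphi$ is homogeneous for the positive weights $\deg p_k=k$, so it is a polynomial. The equality $f=\varphi\circ h$ then holds everywhere.
\end{proof}

\subsection{The main result}
Filter $\EE_d$ by the PBW degree in $U(\uu_d)$, and write $\sigma$ for the symbol. Then $\gr\EE_d$ is the algebra of polynomial maps $\C^m\times\MM_d\to\End(\Vm)$. By \eqref{y} and \eqref{Q}:
\begin{itemize}
\item $q_i\in\EE_d[\delta^{-1}]$ has degree one, with symbol $A_i:=A(x_i)^{(i)}$;
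\item a coefficient of $p_k$ has degree $k$, and its symbol is the corresponding component of $h$, which is scalar-valued.
\end{itemize}

\begin{pro}\label{pro:commutant}
Let $d\ge m-1$ be even. Then $\C[\Op^d_{n,m}]$ acts faithfully on $\PP_d$. Its image contains every $\HH$-endomorphism $\phi$ of $\PP_d$ that commutes with $\F(\End\U_d)$.
\end{pro}

\begin{proof}
By Theorem \ref{thm:centres}, the image contains the elementary symmetric functions of the $x_i$ and the coefficients of the $p_k$. Since $h$ is dominant, their symbols are algebraically independent. So the image has Krull dimension at least $m+\dim\BB_d$. By Corollary \ref{cor:bundle}, it is a quotient of an affine domain of this dimension. This proves faithfulness.

The algebra $\End\U_d$ contains $\Zf$ and the right multiplications by $\g[[t]]$. Since $\phi$ commutes with the $x_i$ and with right multiplication by $\uu$, it lies in $\EE_d$. Right multiplication by $\g$ acts on $\PP_d$ as minus the diagonal adjoint action, so $\phi$ is $G$-invariant. We argue by induction on the degree $\ell$ of $\phi$.

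As $\phi$ commutes with the $q_i$, its symbol commutes with the $A_i$. If all the $A(x_i)$ are regular, then the commutant of $A_1,\dots,A_m$ has the basis $A^{\mathbf k}=\prod_iA_i^{k_i}$, where $0\le k_i<n$. The locus where some $A(x_i)$ is not regular has codimension at least three. Hence
\[ \sigma(\phi)=\sum_{\mathbf k}f_{\mathbf k}(x,A)\,A^{\mathbf k} \]
for unique polynomials $f_{\mathbf k}$. By uniqueness, they are $G$-invariant and homogeneous of degree $\ell-|\mathbf k|$ in $A$.

Let $p\in\EE_d$ be a coefficient of $p_k$. Since its symbol is scalar, $\ad p$ raises degrees by at most $k-1$. It therefore induces a derivation of $\gr\EE_d[\delta^{-1}]$, which acts on scalar functions as $\{\sigma(p),-\}$. This derivation kills $\sigma(\phi)$ and the $A_i$, because $p$ commutes with $\phi$ and with the $q_i$. So $\{\sigma(p),f_{\mathbf k}\}=0$ for all $\mathbf k$. By Lemma \ref{lem:beauville}, $f_{\mathbf k}\in\C[x]\otimes\C[\BB_d]$.

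Since $\phi$ commutes with $\Sm$, the polynomial $\sum_{\mathbf k}f_{\mathbf k}q^{\mathbf k}$ lies in $\C[x,q]^{\Sm}\otimes\C[\BB_d]$. By \S\ref{sec:rca}, some element of the algebra generated by $\ZZ$ and the coefficients of the $p_k$ has degree $\ell$ and symbol $\sigma(\phi)$. By Theorem \ref{thm:centres}, this element comes from $\Zf$. Subtracting it from $\phi$ preserves the hypotheses and lowers the degree.
\end{proof}

\begin{thm}\label{thm:main}
The map $\alpha$ is surjective and induces an isomorphism $\C[\Op_{n,m}]\cong\End(\F)$, under which $\beta=K^*$. We have $Z_\F=\C[K_{a,b}]+\ker\alpha$. The ring of natural linear endomorphisms of $\F$ is $\HH\otimes_\ZZ\C[\Op_{n,m}]$.
\end{thm}

\begin{proof}
Let $\phi\in\End(\F)$. For even $d\ge m-1$, naturality and Proposition \ref{pro:commutant} show that $\phi$ acts on $\PP_d$ as a unique element of $\C[\Op^d_{n,m}]$. By uniqueness, these elements are compatible as $d$ varies. We get an injective homomorphism $\End(\F)\to\C[\Op_{n,m}]$, whose composition with $\alpha$ is the restriction map. The latter is surjective by \eqref{onto}. This proves the first claim. The descriptions of $\beta$ and $Z_\F$ follow from Theorem \ref{thm:centres}.

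Let $\mathcal N$ be the ring of natural linear endomorphisms. By naturality, $\alpha(\Zf)$ is central in $\mathcal N$, and hence so is $\beta(\ZZ)$. Since $\HH$ is Azumaya over $\ZZ$, the ring $\mathcal N$ is the tensor product over $\ZZ$ of $\HH$ and its centralizer. That centralizer is $\End(\F)$.
\end{proof}

\section{Applications}

\subsection{The homomorphism $\Theta$}
Let $n=m$. The module $\mathbb H$ of \cite{Prz} is a quotient of $\U_0$ with $\F(\mathbb H)\cong\HH$. An element $a\in\Zf$ acts on $\F(\mathbb H)$ as $\Theta(a)\in\ZZ$ \cite[Theorems B and D]{Prz}.

\begin{cor}\label{cor:theta}
The map $\Theta^*$ is a section of $K$, given by $P\mapsto\det(\partial-Y)K_P$. Its image is the closed subscheme of $\Op^0_{n,n}$ on which $D=p(\partial)+p'(\partial)z^{-1}+O(z^{-2})$, where $p(\partial)=D_+$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:centres}, $\Theta^*$ maps to $\Op^0_{n,n}$ and is a section of $K$. For a point $D=LK_P$ of $\Op^0_{n,n}$, the coefficients of $L=DK_P^{-1}$ are polynomial and bounded at infinity. So $L=D_+=p(\partial)$, and \eqref{eq} reads $wp(Y)=0$. The row $w$ is cyclic for $Y$ at the point \eqref{example}, and hence on a dense open subset of $\CM$. Thus $\Theta^*$ has $p(\xi)=\det(\xi-Y)$.

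We have $wY^av=\Tr Y^a(1+[Y,X])=\Tr Y^a$. So the coefficient of $z^{-1}$ in $p(\partial)K_P$ is $p(\partial)\Tr(\partial-Y)^{-1}$. By Newton's identities, which hold over any commutative $\C$-algebra, this equals $p'(\partial)$ exactly when $p(\xi)=\det(\xi-Y)$.
\end{proof}

\subsection{The image of the functor}
We use a module of Whittaker type. Let $\mathfrak k\subseteq\uu$ be spanned by $t^{d+2}\g[[t]]$ and the $e_{ab}[r]$ with $b\ge2$ and $r\ge1$. It is a subalgebra, with the character $\chi(e_{ab}[r])=-\delta_{r,1}\delta_{b,a+1}$. Let $N$ be the $\uu$-module induced from $\chi$, and let $\N_d\in\mathscr C$ be induced from $N$.

\begin{pro}\label{pro:whittaker}
For $d\ge m-1$, we have $\F(\N_d)\cong\HH\e\otimes_\ZZ\C[\Op^{[d]}_{n,m}]$ as modules over $\HH\otimes\Zf$.
\end{pro}

\begin{proof}
We filter $\F(\N_d)=\C[x]\otimes\Vm\otimes N$ in the manner of Kazhdan, by
\[ \deg x_i=0,\qquad\deg e_a^*=n-a,\qquad\deg e_{ab}[r]=a-b+1 . \]
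The character $\chi$ is supported in degree zero. By the PBW theorem, $\gr N$ is the polynomial ring in the coefficients of $A_{11}(z),\dots,A_{n1}(z)$, which have positive degrees. On $\gr N$, the matrix $A(z)$ becomes the companion matrix
\[ C(z)=\sum_{a<n}E_{a,a+1}+\sum_aA_{a1}(z)E_{a1}. \]
By \eqref{y} and \eqref{Q}, $y_i$ has degree one with symbol $C(x_i)^{(i)}$, and $p_k(z)$ has degree $k$ with symbol $-A_{k1}(z)$.

Let $\omega=1\otimes(e_n^*)^{\otimes m}\otimes1$. Note that $\e\omega=\omega$, and that $C^ke_n^*=e^*_{n-k}$ for $k<n$. It follows that $\F(\N_d)$ is free, with basis $y^{\mathbf k}\omega$ $(0\le k_i<n)$, over the polynomial ring in the $x_i$ and the coefficients of $1,z,\dots,z^d$ in the $p_k$. Hence $\e\F(\N_d)=\e\HH\e\,\Zf\omega=\Zf\omega$, by Theorem \ref{thm:centres}.

The entries of $Q$ in the columns $2,\dots,n$ preserve $\C[x]\otimes\Vm\otimes1$, and act there with coefficients of degree at most $0$ in $z$. The entries of the first column, which is applied last, have degree at most $d$. So $p_k(z)\omega$ has degree at most $d$, and $\Zf\omega$ is a quotient of $\C[\Op^{[d]}_{n,m}]$. This quotient contains a polynomial ring in $m+n(d+1)$ variables. By Corollary \ref{cor:bundle}, it is the whole ring. We conclude by Morita equivalence.
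\end{proof}

\begin{cor}\label{cor:image}
\begin{enumerate}
\item[a)] Suppose that $\Zf$ acts on $M\in\mathscr C$ through an oper $D$. If $D\notin\Op_{n,m}$, then $\F(M)=0$. Otherwise, $\F(M)$ is a direct sum of copies of $S_{K(D)}$, and for a suitable $M$ there is exactly one copy.
\item[b)] The module $S_P$ is in the essential image of $\F$ if and only if $P\in\CM^{(n)}$.
\item[c)] The functor $\F$ is essentially surjective if and only if $n\ge m$.
\end{enumerate}
\end{cor}

\begin{proof}
For any module $E$ over $\C[\Op^{[d]}_{n,m}]$, Proposition \ref{pro:whittaker} and right exactness give
\begin{equation}\label{section}
\F(\N_d\otimes_\Zf E)\cong\HH\e\otimes_\ZZ E .
\end{equation}
Part a) follows from Theorem \ref{thm:centres} and \eqref{section}, with $d$ large and $E$ the residue field at $D$.

If $\F(M)\cong S_P$, then $\Zf$ acts on it by a character. Some $\PP_d$ maps onto $\F(M)$, so this character is a point of $\Op^d_{n,m}$ lying over $P$. Part b) now follows from a) and Corollary \ref{cor:bundle}.

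If $n<m$, then b) and Lemma \ref{lem:span} show that some $S_P$ is missed. If $n\ge m$, then $P\mapsto\partial^{n-m}\det(\partial-Y)K_P$ is a section of $K\colon\Op^{[d]}_{n,m}\to\CM$, by \eqref{eq} and the Cayley--Hamilton theorem. So every $\ZZ$-module can be taken as $E$ in \eqref{section}.
\end{proof}

\subsection{Poisson brackets}\label{sec:poisson}
Let $R=\C[\hbar]/(\hbar^2)$. By \cite[\S\S5, 6.3]{Prz}, adding $-\hbar\partial_{x_i}$ to $y_i$ in \eqref{y} defines a functor $\F_R$ at level $-n+\hbar$. It takes values in modules over the flat deformation $\HH_R$ in which $[x_i,y_i]=\hbar+\sum_{j\neq i}s_{ij}$. The Poisson brackets on $\Zf$ and $\ZZ$ are defined by $[\tilde a,\tilde b]=\hbar\{a,b\}$ for arbitrary lifts $\tilde a,\tilde b$. The bracket on $\ZZ$ is symplectic \cite{EG}.

\begin{cor}\label{cor:poisson}
The $\F$-centre is a Poisson subalgebra of $\Zf$, and $Z(\F)$ is a surjective Poisson homomorphism.
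\end{cor}

\begin{proof}
We use the standard involutivity argument for first-order deformations. Apply $\F_R$ to the deformations of the $\U_d$ and pass to the limit. This gives an $(\HH_R,\widehat{\mathbf U}_R)$-bimodule, which is $R\otimes\varprojlim\PP_d$ as an $R$-module.

Let $a,b\in Z_\F$ have images $a',b'\in\ZZ$, and choose lifts of all four elements. The operators $\phi_a(p)=\tilde a'p-p\tilde a$ and $\phi_b(p)=\tilde b'p-p\tilde b$ vanish modulo $\hbar$, so their products are zero. Hence
\[ 0=[\phi_a,\phi_b](p)=\hbar\big(\{a',b'\}\,p-p\,\{a,b\}\big). \]
Thus $\{a,b\}$ and $\{a',b'\}$ act in the same way on every $\PP_d$.
\end{proof}

\subsection{Extensions and differential forms}
Let $\mathscr K\subseteq\mathscr C$ be the category of $G[[t]]$-integrable modules. Let $\lambda$ be a partition of $m$ with at most $n$ parts, and let $\W=\W(\lambda)$ be induced from the simple $G$-module $L(\lambda)$. By \eqref{y} and Schur--Weyl duality,
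\[ \F(\W)=\C[x]\otimes H_0(\g,\Vm\otimes L(\lambda)) \]
is the Verma module $\Delta=\Delta(\lambda)$. The same holds over $R$. By Bellamy's theorem \cite{Bel} (see also \cite[\S3.2]{Prz}), $\e\Delta\cong\ZZ/I$, where $I$ is the ideal of a closed subvariety $\Omega_\lambda\cong\mathbb A^m$. In particular, $\End\Delta=\C[\Omega_\lambda]$.

Let $\gamma$ be the class of the extension $0\to\W\xrightarrow{\hbar}\W_R\to\W\to0$ over $R$. For $\phi\in\End\W$, the Baer difference $\dd\phi=\gamma\phi-\phi\gamma$ is represented by a module killed by $\hbar$. So $\dd\phi\in\Ext^1_{\mathscr K}(\W,\W)$. This is the class obtained by deforming the level, which in \cite{FT} plays the role of the de Rham differential of $\phi$. We define $\dd$ for $\Delta$ in the same way.

\begin{cor}\label{cor:ext}
The functor $\F$ induces a surjective algebra homomorphism
\[ \Ext^\bullet_{\mathscr K}(\W,\W)\to\Ext^\bullet_\HH(\Delta,\Delta)\cong\Omega^\bullet(\Omega_\lambda). \]
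It sends $\phi_0\,\dd\phi_1\cdots\dd\phi_k$ to the form $\bar\phi_0\,d\bar\phi_1\wedge\dots\wedge d\bar\phi_k$, where $\bar\phi=\F(\phi)\in\C[\Omega_\lambda]$.
\end{cor}

\begin{proof}
The relative homology groups $H_i(\pp,\g;\mathsf T(M))$ form a $\delta$-functor on $\mathscr K$, with $H_0=\F$. By the tensor identity and Shapiro's lemma, they vanish for $i>0$ on modules induced from $G[[t]]$. Every object of $\mathscr K$ is a quotient of such a module. So the acyclic modules form a class adapted to $\F$, the left derived functor exists, and it sends $\W$ to $\Delta$. This gives the algebra homomorphism. In degree one it applies $\F$ to an extension.

By the same vanishing, $\F_R$ is exact on integrable extensions of $\W$ by $\W$. It therefore commutes with their pull-backs, push-outs and Baer sums. As $\F_R(\W_R)=\Delta_R$, we get $\F(\dd\phi)=\dd\bar\phi$.

By Morita equivalence and the smoothness of $\CM$ and $\Omega_\lambda$, the algebra $\Ext^\bullet_\HH(\Delta,\Delta)$ is the exterior algebra of $\Hom(I/I^2,\ZZ/I)$. Let $\tilde1$ generate $\e\Delta_R$. For $g\in I$, choose a lift $\tilde g\in\e\HH_R\e$ with $\tilde g\tilde1=0$. For $f\in\ZZ$ we have $\tilde g\tilde f\tilde1=\hbar\{g,f\}\tilde1$. Thus, up to a fixed sign, $\dd f$ is the normal vector field $g\mapsto\{g,f\}$.

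The bracket is symplectic, so these fields generate the normal bundle. Hence $df\mapsto\dd f$ is a surjection from the cotangent bundle of $\Omega_\lambda$ to its normal bundle. Both have rank $m$, so it is an isomorphism. This identifies $\Ext^\bullet_\HH(\Delta,\Delta)$ with differential forms, and proves the stated formula. Finally, $\phi\mapsto\bar\phi$ is surjective by Theorem \ref{thm:centres}, and so the whole homomorphism is surjective.
\end{proof}

For $n=m$ and $\phi$ coming from $\Zf$, the function $\bar\phi$ is the restriction of $\phi$ along $\Theta^*|_{\Omega_\lambda}$. The formula above is then the restriction of differential forms predicted in \cite[\S11.5]{Prz}.

\end{document}
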